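\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{block}[thm]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Hc}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\X}{\widetilde X}
\newcommand{\Yt}{\widetilde Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\sn}{\mathfrak{s}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\mult}{mult}
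\DeclareMathOperator{\Pic}{Pic}

\title[Newton nondegenerate Weil divisors]{The geometric genus of Newton
nondegenerate Weil divisors without the Gorenstein condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,0)$ be a normal Newton nondegenerate Weil divisor in an affine toric
threefold. N\'emethi and Sigur\dh sson proved that its geometric genus is
topological if it is Gorenstein and its link is a rational homology sphere.
We remove the Gorenstein condition: whenever the link is a rational homology
sphere, $p_g$ is its normalized Seiberg--Witten invariant. We also extend their
formula by minimal path cohomology to $\Q$-Cartier divisors and to resolution
graphs with cycles. Two examples mark the limits of these results. The path
formula fails for a $\Q$-Gorenstein germ with rational homology sphere link,
and for graphs of rational curves with cycles $p_g$ is not topological in
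general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{block}
The geometric genus of a Newton nondegenerate surface singularity counts the
lattice points under its Newton diagram. To read this number from the link is
a harder problem, and for a rational homology sphere link $\Lambda$ with
resolution graph $G$ there are two candidate answers.

The first is the minimal path lattice cohomology $\Path(G)$, recalled in
\ref{bl:path}. It bounds $p_g$ from above for every analytic structure
\cite{N08}. N\'emethi and Sigur\dh sson showed that the bound is attained by
Newton nondegenerate hypersurfaces in $\C^3$ \cite{NS16}. They later introduced
Newton nondegenerate Weil divisors in affine toric varieties, and proved
$p_g=\Path(G)$ for those which are normal, \emph{Gorenstein}, and have a
rational homology sphere link \cite[Theorem 1.3]{NS21}. Their Theorem 10.13
also covers $\Q$-Gorenstein pointed diagrams.

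The second candidate is the normalized Seiberg--Witten invariant
\[
  \sn(G)=-\mathfrak{sw}(\Lambda)-\frac{Z_K^2+|\V|}{8}.
\]
Here $\mathfrak{sw}$ refers to the canonical $\mathrm{spin}^c$ structure, with
the sign convention of \cite{BN10}, $Z_K$ is the anticanonical cycle, and $\V$
is the vertex set of $G$. This number depends only on the oriented manifold
$\Lambda$, and equals the Euler characteristic $eu(\mathbb H^*(\Lambda))$ of
its lattice cohomology \cite{N11}. The identity $p_g=\sn(G)$ is the
Seiberg--Witten invariant conjecture of N\'emethi and Nicolaescu \cite{NN}. It
holds for splice quotients (see \cite{BN10}) and fails for some hypersurfaces
\cite{LMN}. Sigur\dh sson proved it for Newton nondegenerate hypersurfaces in
$\C^3$ \cite{Sig}. His proof rests on the Braun--N\'emethi classification of
the relevant diagrams in the positive octant \cite{BN07}.

We show that for Weil divisors the second candidate is always correct, while
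the first one is not.
\end{block}

\begin{block}
Section \ref{s:prelim} collects what we need from \cite{NS21}. In sections
\ref{s:sw} and \ref{s:cores} we triangulate the Newton diagram and turn the
surgery formula of \cite{BN10} into a signed count of configurations which we
call \emph{cores}. In section \ref{s:points} we identify the cores with the
lattice points under the diagram. The argument uses convexity and normality,
and no classification of diagrams. It gives the main result.
\end{block}

\begin{thm}\label{thm:A}
Let $(X,0)\subset(Y,0)$ be a normal two-dimensional Newton nondegenerate Weil
divisor whose link $\Lambda$ is a rational homology sphere. Then
\[
  p_g(X,0)=-\mathfrak{sw}(\Lambda)-\frac{Z_K^2+|\V|}{8}
          =eu(\mathbb H^*(\Lambda)).
\]
In particular, the link determines $p_g(X,0)$, whether or not $(X,0)$ is
Gorenstein.
\end{thm}

In section \ref{s:path} we return to the path formula and weaken both of its
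hypotheses. The next statement contains \cite[Theorem 1.3]{NS21}. It follows
from theorem \ref{thm:path}, which has no assumption on the link.

\begin{thm}\label{thm:B}
Let $(X,0)\subset(Y,0)$ be a normal two-dimensional Newton nondegenerate Weil
divisor. Assume that it is Gorenstein, or $\Q$-Gorenstein pointed, or
$\Q$-Cartier in $Y$; the last condition is automatic if $Y$ is simplicial.
Assume that all exceptional curves are rational, while $G$ may have cycles.
Then $p_g(X,0)=\Path(G)$, and this is the largest geometric genus of a normal
surface singularity with the same oriented link.
\end{thm}

Curves of positive genus cannot be allowed. The nondegenerate hypersurfaces
$x^2+y^3+z^{18}=0$ and $z^2=y(x^4+y^6)$ are known to have the same link and
different geometric genera \cite[\S2.1]{NS16}. The examples of section
\ref{s:ex} show that the first assumption of theorem \ref{thm:B} cannot be
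dropped, and that theorem \ref{thm:A} does not extend to graphs with cycles.

\begin{thm}\label{thm:C}
Among normal two-dimensional Newton nondegenerate Weil divisors there are
\begin{enumerate}[(i)]
\item a $\Q$-Gorenstein germ with rational homology sphere link, $p_g=4$ and
$\Path(G)\geq5$;
\item two germs with the same resolution graph and only rational exceptional
curves, whose geometric genera are $17$ and $16$.
\end{enumerate}
\end{thm}

\section{Toric preliminaries}\label{s:prelim}

\begin{block}
Let $N$ and $M$ be dual lattices of rank three, let $\Sigma\subset N_\R$ be a
three-dimensional strictly convex rational cone, and let $Y$ be its affine
toric variety, with fixed point $0$. We fix a polygon $\Pi$ which is an affine
section of $\Sigma$, and view rays of $\Sigma$ as points of $\Pi$.

Let $f=\sum a_px^p$ be a monomial times a germ in $\O_{Y,0}$. Its Newton
polyhedron is $\Gamma_+=\conv(\operatorname{supp}f+\Sigma^\vee)$, and its Newton
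diagram $\Gamma$ is the union of the compact faces. For $\ell\in\Sigma$ put
$m(\ell)=\min_{\Gamma_+}\ell$. The function $m$ is concave, and it is linear on
the cones of the dual fan $\triangle_f$. We assume that $f$ is \emph{Newton
nondegenerate}: for each compact face $F$, the polynomial
$\sum_{p\in F}a_px^p$ defines a smooth subscheme of the torus. The Weil divisor
$(X,0)$ is the closure of the zero set of $f$ in the torus. We assume that it
is nonempty.
\end{block}

\begin{block}\label{bl:res}
{\bf The resolution.} The following facts go back to Oka \cite{Oka}; see
\cite[\S6 and Proposition 8.3]{NS21}. A regular subdivision of $\triangle_f$
gives a smooth toric variety $\Yt$, in which the strict transform $\X$ is
transverse to all orbits. The toric boundary cuts out a normal crossing curve
$\bigcup_{v\in\V^*}E_v$ on $\X$, with dual graph $G^*$. The compact components
are indexed by $\V$. Their sum $E$ is the exceptional divisor, with graph $G$.
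We put $b_v=-E_v^2$ and $L=\bigoplus_{v\in\V}\Z E_v$. The elements of
$\V^*\setminus\V$ are called \emph{ends}.

Each $E_v$ lies in the toric divisor of a primitive vector $\ell_v\in N$, and
we put $m_v=m(\ell_v)$. The ends are the vertices with
$\ell_v\in\partial\Sigma$. The graph $G^*$ is built as follows.
\begin{enumerate}[(a)]
\item Each compact facet $F_n$ gives one vertex $n$, called a \emph{node}. The
genus of $E_n$ is the number of interior lattice points of $F_n$.
\item Each primitive segment $s$ of a compact edge gives a bamboo of rational
curves. It joins the two facets containing $s$, where a noncompact facet is
represented by a separate end for each $s$. For adjacent vertices $u,v$ of this
bamboo, extremities included, $\ell_u$ and $\ell_v$ attain their minima on $s$
and form a basis of the lattice of all $\ell\in N$ constant on $s$.
\end{enumerate}
Moreover $b_v\ell_v=\sum_{u\sim v}\ell_u$ for $v\in\V$, the sum being over the
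neighbours in $G^*$, and
\begin{equation}\label{eq:K}
  K=-\sum_{v\in\V^*}(1+m_v)E_v
\end{equation}
is a canonical divisor on $\X$.
\end{block}

\begin{block}\label{bl:coh}
{\bf Normality and the geometric genus.} For $p\in M$ consider the compact
convex set $V_p=\{\ell\in\Pi\mid\ell(p)\leq m(\ell)\}$, and put
\[
  \Pc=\{p\in M\mid\emptyset\neq V_p\subset\Pi^\circ\}.
\]
The sequence $0\to\O_{\Yt}(-\X)\to\O_{\Yt}\to\O_{\X}\to0$ and the usual
description of the cohomology of toric line bundles give
\[
  \overline\O_{X,0}/\O_{X,0}\cong\bigoplus_{p\in M}
       \widetilde H^0(\Pi\setminus V_p,\C),\qquad
  H^1(\X,\O_{\X})\cong\bigoplus_{p\in M}\widetilde H^1(\Pi\setminus V_p,\C),
\]
see \cite[Theorem 7.3 and its proof]{NS21}. Thus $(X,0)$ is normal if and only
if no $V_p$ disconnects $\Pi$, and then $p_g=|\Pc|$. Until section \ref{s:ex}
we assume that $(X,0)$ is normal.
\end{block}

\begin{definition}
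A point $p\in M$ is \emph{admissible} at an end $\eps$ if
$\ell_\eps(p)>m_\eps$. It \emph{sees} a node $n$ if $\ell_n(p)\leq m_n$. A
vector $q\in M_\R$ is \emph{positive} at $\eps$ if $\ell_\eps(q)>0$.
\end{definition}

\begin{lemma}\label{lem:P}
We have $p\in\Pc$ if and only if $p$ is admissible at all ends and sees some
node. In this case the nodes seen by $p$, with the bamboos between them, form a
connected graph.
\end{lemma}

\begin{proof}
The fan $\triangle_f$ divides $\Pi$ into convex cells, on each of which
$\ell(p)-m(\ell)$ is affine. So a cell or an edge which meets $V_p$ has a vertex
in $V_p$, and the vertices of a cell which lie in $V_p$ are consecutive. As
$V_p$ is connected, the vertices in $V_p$ span a connected subgraph of the
$1$-skeleton. The interior vertices are the nodes, and every boundary vertex
adjacent to a node is the ray of an end. Both claims follow.
\end{proof}

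\section{The Seiberg--Witten invariant and the triangulated diagram}
\label{s:sw}

In sections \ref{s:sw}--\ref{s:points} the link is a rational homology sphere,
so $G$ is a tree of rational curves. Strings have $\sn=0$ \cite{NN}. If there
are no nodes, then $G$ is a string and $\Pc=\emptyset$, and theorem \ref{thm:A}
holds. We therefore assume that there is a node.

\begin{block}
The compact facets have no interior lattice points, and gluing them along their
common edges, which are primitive, gives a disc. Triangulate each facet using
all its lattice points. Every triangle is then unimodular in its plane, all
vertices lie on the boundary of the disc, and the dual graph of the
triangulation is a tree. For a triangle $T\subset F_n$ we write
$\ell_T=\ell_n$.

The boundary sides of the disc correspond to the ends, which are thereby
cyclically ordered. The dual fan draws the tree $G^*$ in $\Pi$ without
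crossings, and the bamboos around a node $n$ are ordered like the sides of
$F_n$. Hence, in this cyclic order, the points $\ell_\eps$ go once around
$\partial\Pi$, possibly with repetitions.

A \emph{branch} is a pair $\beta=(T,s)$ of a triangle and one of its sides. We
think of it as the part of the disc behind $s$, as seen from $T$. The
\emph{ends of $\beta$} are the boundary sides in that part; if $s$ is a
boundary side, it is the only one. If $s$ is shared with a triangle $T'$, put
$\bar\beta=(T',s)$, and call the other two branches of $T'$ the
\emph{children} of $\beta$. For $s=[A,C]$ put $M_s=M/\Z(C-A)$.

When a triangle $T$ is fixed, we denote its vertices by $P_0,P_1,P_2$, the
opposite sides by $s_0,s_1,s_2$, and its branches by $\beta_i=(T,s_i)$. A
subscript $\beta_i$ is shortened to $i$, and $\{i,j,k\}=\{0,1,2\}$.
\end{block}

\begin{lemma}\label{lem:arc}
Each of the following sets is an interval, possibly empty or full, in the cycle
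of ends:
\begin{enumerate}[(i)]
\item the set of ends at which a given $q\in M_\R$ is positive;
\item the set of ends at which a given $p\in M$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\Pi$ is convex. If (ii) fails, there are four ends in
cyclic order of which exactly the second and the fourth lie in $V_p$. The chord
joining these two lies in $V_p$ and separates the other two. This contradicts
normality, by \ref{bl:coh}.
\end{proof}

\begin{lemma}\label{lem:theta}
There are linear forms $\theta_\beta\in N_\Q$, one for each branch, with the
following properties.
\begin{enumerate}[(i)]
\item $\theta_\beta$ is a combination, with positive coefficients, of the
$\ell_\eps$ for the ends $\eps$ of $\beta$.
\item For each triangle $T$ we have $\theta_i(P_i-P_j)=1$ whenever $i\neq j$.
In particular, $\theta_i$ and $\theta_j+\theta_k$ are defined on $M_{s_i}$. The
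sum $\theta_0+\theta_1+\theta_2$ is a positive multiple of $\ell_T$.
\item If $\beta$ has children $\beta',\beta''$, then $\theta_\beta$ is a
positive multiple of $\theta_{\beta'}+\theta_{\beta''}$.
\item If $\beta=(T,s)$ and $\bar\beta=(T',s)$, then $\ell_T$ is a positive
combination of $\theta_\beta$ and $\theta_{\bar\beta}$, and
$\ell_{T'}=c\,\ell_T+c'\theta_\beta$ with $c>0$ and $c'\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in\V$ and $u\sim v$, put $r_{vu}=0$ if $u$ is an end, and otherwise
\[
  r_{vu}=\Big(b_u-\sum_{w\sim u,\ w\neq v}r_{uw}\Big)^{-1}.
\]
The expressions in brackets, and the numbers $b_v-\sum_{u\sim v}r_{vu}$, are
the pivots of Gaussian elimination for the negative of the intersection matrix.
So they are positive. The forms $\theta_{vu}=\ell_u-r_{vu}\ell_v$ satisfy
\[
  \theta_{vu}=r_{vu}\sum_{w\sim u,\ w\neq v}\theta_{uw}\quad(u\in\V),\qquad
  \sum_{u\sim v}\theta_{vu}=\Big(b_v-\sum_{u\sim v}r_{vu}\Big)\ell_v .
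\]
For $\beta=(T,s)$ with $T\subset F_n$, let $\theta_\beta$ be the sum of the
$\theta_{nu}$ over those $u$ whose segment of $\partial F_n$ is $s$ or lies
behind $s$. The displayed identities give (i), (iii) and the last claim of
(ii). On $\ker\ell_n$, the form $\theta_{nu}$ is the primitive inner normal of
its segment. These normals add up to the primitive inner normal of $T$ along
$s$. Since $T$ is unimodular, (ii) follows.

The first claim of (iv) follows from (ii) and (iii). Applying it to $T$ and
$T'$, and eliminating $\theta_{\bar\beta}$, we get
$\ell_{T'}=c\,\ell_T+c'\theta_\beta$ with $c>0$. If $s$ is the side $s_0$ of
$T$, then $c'=\ell_{T'}(P_0-P_1)\geq0$.
\end{proof}

\begin{definition}
A \emph{state} on a triangle $T$ is a pair $\xi=(p,d)\in M\times\{0,1\}$. It is
a \emph{point state}, with $\sgn\xi=1$, if $d=1$. It is a \emph{vector state},
with $\sgn\xi=-1$, if $d=0$. Its \emph{value} on $s_i$ is the class
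$\xi_i\in M_{s_i}$ of $p-dP_j$, or equivalently of $p-dP_k$. We write
$t_i=\theta_i(\xi_i)$. The \emph{level} of $\xi$ is $\ell_T(\xi_i)$, which does
not depend on $i$.
\end{definition}

By lemma \ref{lem:theta}(ii), a state is determined by $(d,t_0,t_1,t_2)$, its
level has the sign of $t_0+t_1+t_2-d$, and
\begin{equation}\label{eq:t}
  (\theta_j+\theta_k)(\xi_i)=t_j+t_k-d.
\end{equation}
The map $\iota_i:(q,0)\mapsto(q+P_i,1)$ is a bijection from vector states to
point states. It preserves $\xi_j$, $\xi_k$ and the level, and raises $t_i$ by
one.

Call a function $\zeta:M_s\to\Z$ \emph{tame} for a linear form $\theta$ if
$\zeta=1$ where $\theta>0$, and $\zeta=0$ where $\theta$ is sufficiently
negative.

\begin{lemma}\label{lem:tame}
Fix $T$, and let $\zeta_1,\zeta_2$ be tame for $\theta_1,\theta_2$. Then
\begin{equation}\label{eq:conv}
  (\zeta_1*\zeta_2)(q)=\sum_{\xi\,:\,\xi_0=q}
     \sgn(\xi)\,\zeta_1(\xi_1)\,\zeta_2(\xi_2),\qquad q\in M_{s_0},
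\end{equation}
is a finite sum, and $\zeta_1*\zeta_2$ is tame for $\theta_1+\theta_2$.
\end{lemma}

\begin{proof}
For either value of $d$, the states with $\xi_0=q$ are parametrized by $t_1$,
which runs through a coset of $\Z$, while $t_1+t_2$ is fixed by \eqref{eq:t}.
This gives the finiteness and the vanishing. Let $(\theta_1+\theta_2)(q)>0$.
Pair a vector state $\xi$ with $\iota_1\xi$ if $t_1>0$. Otherwise $t_2>0$, and
we pair it with $\iota_2\xi$. Paired terms cancel. Only the point state with
$0<t_1\leq1$ remains. It has $t_2>0$, so it contributes $1$.
\end{proof}

\begin{definition}
For each branch $\beta=(T,s)$ we define a function $\zeta_\beta$ on $M_s$, tame
for $\theta_\beta$. If $s$ is a boundary side, $\zeta_\beta$ is the
characteristic function of $\{\theta_\beta>0\}$. Otherwise
$\zeta_\beta=\zeta_{\beta'}*\zeta_{\beta''}$, where $\beta',\beta''$ are the
children of $\beta$.

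For a state $\xi$ on $T$, and for $q\in M_s$ with $s$ an interior side between
$T$ and $T'$, put
\[
  w(\xi)=\sgn(\xi)\,\zeta_0(\xi_0)\zeta_1(\xi_1)\zeta_2(\xi_2),\qquad
  w(q)=\zeta_\beta(q)\zeta_{\bar\beta}(q).
\]
Let $Q(T)$ be the sum of $w(\xi)$ over the states of level $\leq0$. Let $Q(s)$
be the sum of $w(q)$ over all $q$ with $\ell_T(q)\leq0$ and
$\ell_{T'}(q)\leq0$.
\end{definition}

These sums are finite by tameness and lemma \ref{lem:theta}. For each $i$ we
have
\begin{equation}\label{eq:QT}
  Q(T)=\sum_{q\in M_{s_i},\ \ell_T(q)\leq0}\zeta_i(q)\,(\zeta_j*\zeta_k)(q).
\end{equation}

\begin{block}
{\bf The surgery formula.} Consider any negative definite tree $G$ of rational
vertices, with valencies $\delta_u$. Define $E_u^*\in L\otimes\Q$ by
$(E_u^*,E_u)=-1$ and $(E_u^*,E_v)=0$ for $v\neq u$. Let $H$ be the quotient by
$L$ of the lattice which they span. For a vertex $v$ put
\[
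  \Hc_v(t)=\frac1{|H|}\sum_{\rho\in\operatorname{Hom}(H,\C^*)}\ \prod_{u\in\V}
  \Big(1-\rho([E_u^*])\,t^{-|H|(E_u^*,E_v^*)}\Big)^{\delta_u-2},
\]
and let $\Hc_v^{\rm pol}$ be the polynomial part of this rational function. The
main theorem of Braun and N\'emethi \cite{BN10}, for the canonical
$\mathrm{spin}^c$ structure, states that
\begin{equation}\label{eq:BN}
  \sn(G)=\Hc_v^{\rm pol}(1)+\sum_i\sn(G_i),
\end{equation}
where the $G_i$ are the components of $G\setminus v$.

We evaluate \eqref{eq:BN} by expanding at infinity. This device, and formulas
of inclusion--exclusion type over the nodes and edges of the graph, come from
work of L\'aszl\'o, Nagy, N\'emethi and Szil\'agyi \cite{LNN,LSz}.
\end{block}

\begin{prop}\label{prop:Q}
We have $\sn(G)=\sum_TQ(T)-\sum_sQ(s)$, where $T$ runs through the triangles
and $s$ through the interior sides.
\end{prop}

\begin{proof}
Let $c_\delta(a)$ be the coefficient of $z^a$ in the expansion of
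$(z-1)^{\delta-2}$ at infinity. The polynomial part of a rational function
consists of the terms of nonnegative degree in its expansion at infinity. As
$\sum_u(\delta_u-2)=-2$ is even, we get
\[
  \Hc_n^{\rm pol}(1)=\sum_{x\in L,\ x_n\leq0}\ \prod_{u\in\V}
     c_{\delta_u}\big((x,E_u)\big).
\]
Apply the identity $c_\delta(a)=\sum_{a'\geq1}c_{\delta+1}(a+a')$ once for each
end. With $\delta_u^*$ the valency in $G^*$, this yields
\begin{equation}\label{eq:x}
  \Hc_n^{\rm pol}(1)=\sum_x\ \prod_{u\in\V}c_{\delta^*_u}\big((x,E_u)\big),
\end{equation}
where $x=\sum_{v\in\V^*}x_vE_v$ is integral, $x_n\leq0$, and $x_\eps>0$ for all
ends. Only finitely many terms are nonzero.

We translate \eqref{eq:x} into states, for $n$ a node. If $\delta_u^*=2$, the
factor at $u$ imposes $(x,E_u)=0$. So along the bamboo of a segment $s$ we have
$x_v=\ell_v(q_s)$ for a unique $q_s\in M_s$, by \ref{bl:res}(b). At a node $v$,
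choose $q\in M$ with $\ell_v(q)=x_v$. Then
\[
  (x,E_v)=\sum_{s\subset\partial F_v}\nu_s(q_s-q),
\]
where $\nu_s$ is the primitive inner normal of $s$, a form on $\ker\ell_v$.
Assign also to each diagonal $s$ in the triangulation of $F_v$ a class
$q_s\in M_s$ with $\ell_v(q_s)=x_v$. For a triangle $T\subset F_v$, let $d_T$ be
the analogous sum over the sides of $T$. The two inner normals of a diagonal
are opposite, and the dual graph is a tree. Hence these assignments correspond
bijectively to the integer families $(d_T)$ with sum $(x,E_v)$. There are
$\delta_v^*-2$ triangles in $F_v$, so the factor at $v$ is the sum of
$\prod_Tc_3(d_T)$ over all assignments.

Now $c_3(1)=1$, $c_3(0)=-1$, and $c_3$ vanishes elsewhere. Three classes on the
sides of $T$, with a common value of $\ell_T$ and with $d_T=d\in\{0,1\}$, are
the values of a unique state $(p,d)$. So \eqref{eq:x} is the signed number of
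families of states, one on each triangle, which agree on interior sides, are
positive on boundary sides, and have level $\leq0$ on $F_n$. By the recursive
definition of $\zeta_\beta$, this means that $\Hc_n^{\rm pol}(1)=Q(T)$ for
every $T\subset F_n$.

Choose a root node, and use \eqref{eq:BN} to remove the nodes in the order of
their distance from it. Only strings remain at the end. The root contributes
$Q(T)$, for any triangle $T$ of its facet. Let $n$ be another node, with parent
node $n'$. Let $s=F_n\cap F_{n'}$ be the common side of $T\subset F_n$ and
$T'\subset F_{n'}$, and put $\beta=(T,s)$. When $n$ is removed, its component
is the part of $G$ beyond $n'$. The computation above applies to this
component, with $n'$ in the role of an end. So $n$ contributes
\[
  \sum_{q\in M_s,\ \ell_T(q)\leq0<\ell_{T'}(q)}\zeta_{\bar\beta}(q).
\]
In this range $\theta_\beta(q)>0$ by lemma \ref{lem:theta}(iv), hence
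$\zeta_\beta(q)=1$. By \eqref{eq:QT} the contribution is $Q(T)-Q(s)$.

Finally, a diagonal $s$ between two triangles $T,T'$ of one facet has
$Q(s)=Q(T)=Q(T')$, and each facet has one more triangle than it has diagonals.
\end{proof}

\section{Cancellation}\label{s:cores}

In this section we cancel terms in proposition \ref{prop:Q}. The next section
will show that nothing more is left to cancel.

\begin{definition}
A state is \emph{reduced} if $\sum_i\max\{t_i,0\}\leq d$. For an interior side
$s$, a class $q\in M_s$ is \emph{neutral} if $\theta_\beta(q)\leq0$ and
$\theta_{\bar\beta}(q)\leq0$.

A \emph{core} is a nonempty subtree $\Kc$ of the dual tree, with a reduced
state on each of its triangles, subject to the following condition. A side
$s_i$ of a triangle of $\Kc$ is shared with another triangle of $\Kc$ if and
only if $t_i\leq0$, and in that case the two states have the same value on it.
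The \emph{sign} of a core is the product of the signs of its states.
\end{definition}

If a reduced state has $t_i\leq0$ and $s_i$ is interior, then $\xi_i$ is
neutral, by \eqref{eq:t} and lemma \ref{lem:theta}(iii). The same two facts
show, by induction from the boundary of $\Kc$, that the numbers $t_i\leq1$
occurring in cores are bounded below. So there are finitely many cores.

\begin{prop}\label{prop:cores}
The invariant $\sn(G)$ is the sum of the signs of all cores.
\end{prop}

\begin{proof}
Let $R(T)$ be the sum of $w(\xi)$ over the reduced states on $T$, and let
$R(s)$ be the sum of $w(q)$ over the neutral classes. We first show that
\begin{equation}\label{eq:R}
  \sn(G)=\sum_TR(T)-\sum_sR(s).
\end{equation}
For a triangle $T$ put
\[
  U_i=\{q\in M_{s_i}\mid\ell_T(q)\leq0<(\theta_j+\theta_k)(q)\},\qquad
  U(T,s_i)=\sum_{q\in U_i}\zeta_i(q).
\]
On $U_i$ we have $\theta_i<0$. Hence $U(T,s_i)=0$ if $s_i$ is a boundary side.
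If $s_i$ is shared with $T'$, then on $U_i$ we have $\ell_{T'}\leq0$ by lemma
\ref{lem:theta}(iv), and $\zeta_{\bar\beta_i}=1$. A class counted in $Q(s)$ is
either neutral or makes exactly one of $\theta_\beta,\theta_{\bar\beta}$
positive, and all neutral classes are counted. Therefore
\begin{equation}\label{eq:Qs}
  Q(s)=R(s)+U(T,s)+U(T',s).
\end{equation}

In the sum defining $Q(T)$, replace $\zeta_i$ by zero on $U_i$, for $i=0,1,2$ in
turn. The three functions remain tame. By \eqref{eq:QT} and lemma
\ref{lem:tame}, the $i$-th replacement lowers the sum by $U(T,s_i)$. We are left
with the sum of $w(\xi)$ over the states satisfying
\[
  t_0+t_1+t_2\leq d,\qquad t_j+t_k\leq d\quad\text{for all }j\neq k.
\]
Such a state fails to be reduced exactly when $t_i>d$ for some $i$, and then
$t_j,t_k<0$. For each $i$, the map $\iota_i$ matches the vector states of this
kind with the point states of this kind, and it reverses the sign of $w$. Thus
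$Q(T)=R(T)+\sum_iU(T,s_i)$. Together with \eqref{eq:Qs} and proposition
\ref{prop:Q}, this proves \eqref{eq:R}.

Next, let $q\in M_{s_0}$ be neutral. A state on $T$ with $\xi_0=q$ has
$t_0\leq0$ and $t_1+t_2\leq d$. It fails to be reduced exactly when $t_1>d$ or
$t_2>d$. These two cases exclude each other, and their terms in
\eqref{eq:conv} cancel under $\iota_1$ and $\iota_2$, respectively. So only
reduced states are needed to compute $\zeta_{\bar\beta_0}(q)$.

Now expand $R(T)$. For a reduced state, the factor $\zeta_i(\xi_i)$ is $1$ if
$t_i>0$. It is $0$ if $t_i\leq0$ and $s_i$ is a boundary side. Otherwise
$\xi_i$ is neutral, and the factor is a sum over reduced states on the next
triangle. Iterating, we find that $R(T)$ is the signed number of cores
containing $T$. In the same way, $R(s)$ is the signed number of cores
containing both triangles at $s$. A tree has one more vertex than it has edges,
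so \eqref{eq:R} counts each core once.
\end{proof}

\section{Cores and the geometric genus}\label{s:points}

In this section we show that all cores have sign $+1$, and that they are in
bijection with $\Pc$. Given a core and a branch $\beta=(T,s)$ with $T\in\Kc$,
we write $\xi_\beta$ for the value on $s$ of the state on $T$.

\begin{lemma}\label{lem:pos}
Fix a core and a branch $\beta=(T,[A,C])$ with $T\in\Kc$.
\begin{enumerate}[(i)]
\item If $p\in M$ is admissible at no end of $\beta$, then
$\theta_\beta(p-A)<\theta_\beta(\xi_\beta)$.
\item Every $q\in M$ representing $\xi_\beta$ is positive at some end of
$\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\theta_\beta(\xi_\beta)>0$, both claims follow from lemma
\ref{lem:theta}(i), since $\ell_\eps(A)\geq m_\eps$ for all $\eps$. Otherwise
the triangle $ABC$ behind $[A,C]$ belongs to $\Kc$. Let $\beta_1,\beta_2$ be its
branches at $[A,B]$ and $[B,C]$, and let $d,t_1,t_2$ refer to its state. We
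prove first (i) and then (ii) by induction on the number of ends of $\beta$.

For (i), the induction hypothesis and \eqref{eq:t} give
\[
\begin{split}
  (\theta_1+\theta_2)(p-A)&=\theta_1(p-A)+\theta_2(p-B)-1\\
  &<t_1+t_2-1\leq(\theta_1+\theta_2)(\xi_\beta).
\end{split}
\]
This suffices, by lemma \ref{lem:theta}(iii).

For (ii), suppose that $q$ is positive at no end of $\beta$, and put
$q_a=q+a(C-A)$. The state on $ABC$ is $(q_a,0)$ or
$(q_a+A,1)=(q_{a-1}+C,1)$, for some $a\in\Z$. So its values on $[A,B]$ and
$[B,C]$ are represented by $q_a$ and $q_b$, where $b=a-d$. By induction
$a\neq0$ and $b\neq0$, so $a$ and $b$ have the same sign. Exchanging $A$ and
$C$ if necessary, we assume that $b\geq1$.

Let $\eps_A$ and $\eps_C$ be the first and last ends of $\beta$, containing $A$
and $C$, respectively. Since $\ell_{\eps_C}(C-A)\leq0$, neither $q_b$ nor
$q_{b-1}$ is positive at $\eps_C$. By induction, $q_b$ is positive at some end
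of $\beta_2$. The state is reduced, so $\theta_1(q_b)=t_1-d\leq0$, and $q_b$ is
nonpositive at some end of $\beta_1$. Lemma \ref{lem:arc}(i) now shows that
$q_b$ is not positive at $\eps_A$. Hence the lattice point
\[
  p=q_b+A=q_{b-1}+C
\]
is admissible neither at $\eps_A$ nor at $\eps_C$. By lemma \ref{lem:arc}(ii),
it is admissible at no end of $\beta$, or at no end of $\bar\beta$. But $p-A$
represents $\xi_\beta=\xi_{\bar\beta}$, so either case contradicts (i).
\end{proof}

\begin{prop}\label{prop:real}
For every core there is a $p\in\Pc$ such that all its states are $(p,1)$.
\end{prop}

\begin{proof}
We use lemmas \ref{lem:arc}(i) and \ref{lem:theta}(i) throughout.

\emph{Step 1: there are no vector states.} If $(q,0)$ occurs on $T$, then by
lemma \ref{lem:pos}(ii) the vector $q$ is positive at an end of each of the
three branches of $T$. So it is positive at all ends of one of them, say
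$\beta_i$. Then $t_i>0$, and the state is not reduced.

\emph{Step 2: if $(p,1)$ occurs on $T$, then $p$ is admissible at both ends
which meet at $P_i$, for each $i$.} The vector $q=p-P_i$ represents $\xi_j$ and
$\xi_k$. So it is positive at an end of $\beta_j$ and at an end of $\beta_k$.
It is nonpositive at some end of $\beta_i$, because $\theta_i(q)=t_i-1\leq0$.
Thus the interval on which $q$ is positive passes through $P_i$. At the two
ends there we have $\ell_\eps(P_i)=m_\eps$, which gives the claim.

\emph{Step 3: all states are equal.} Suppose that two triangles of $\Kc$ with
common side $[A,C]$ carry the points $p$ and $p'=p+a(C-A)$, where $a\geq1$. By
step 2, the vector
\[
  q=p-A=p'-C+(a-1)(A-C)
\]
is positive at both ends at $A$ and at both ends at $C$. It is then positive at
all ends on one side of $[A,C]$. This is impossible, as its class is neutral.

\emph{Step 4: the common point $p$ lies in $\Pc$.} Reduced states have level
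$\leq0$, so $p$ sees a node. Suppose that $p$ is not admissible at an end
$\eps$. This end belongs to a branch $\beta_i=(T,[A,C])$ with $T\in\Kc$ and
$t_i>0$. For every real point $P\in[A,C]$ we have
\[
  \ell_\eps(p-P)\leq0,\qquad\theta_i(p-P)>0,\qquad
  (\theta_j+\theta_k)(p-P)=t_j+t_k-1\leq0 .
\]
So $p-P$ is positive at some end of $\beta_i$, and it is nonpositive at $\eps$
and at some end outside $\beta_i$. Order the ends of $\beta_i$ from $A$ to $C$.
Then $p-P$ is positive at an end before $\eps$ or at an end after $\eps$, but
not both. Both conditions are open in $P$. By step 2, the first holds for $P=A$
and the second for $P=C$. This contradicts the connectedness of $[A,C]$. Hence
$p\in\Pc$ by lemma \ref{lem:P}.
\end{proof}

\begin{prop}\label{prop:unique}
Every $p\in\Pc$ comes from exactly one core.
\end{prop}

\begin{proof}
By lemma \ref{lem:P}, the triangles in the facets seen by $p$ form a nonempty
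subtree $\mathcal T$ of the dual tree. Put the state $(p,1)$ on each of them,
so that $t_0+t_1+t_2\leq1$. Call a triangle reduced, or a side neutral, if its
state or its value is so. A side with $t_i\leq0$ is interior, because $p$ is
admissible at all ends.

Let $T\in\mathcal T$ be nonreduced. We claim that, after renumbering,
\begin{equation}\label{eq:nonred}
  t_1>0,\qquad t_2>0,\qquad t_1+t_2>1,\qquad t_0<0 .
\end{equation}
The only other possibility is that $t_i>1$ and $t_j,t_k\leq0$ for some $i$. In
that case $\theta_i(p-P_i)>0$. So $p-P_i$ is positive at an end of $\beta_i$,
as well as at both ends at $P_i$. It is then positive at all ends of $\beta_j$
or of $\beta_k$, which gives $t_j>0$ or $t_k>0$. This proves the claim.

By \eqref{eq:nonred}, a nonreduced triangle has no neutral side, and $s_0$ is
its only side $s_i$ with $t_j+t_k>1$. The triangle behind $s_0$ lies in
$\mathcal T$, by lemma \ref{lem:theta}(iv). Conversely, at a nonneutral edge of
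$\mathcal T$ exactly one of $\theta_\beta,\theta_{\bar\beta}$ is positive. By
\eqref{eq:t}, this edge is the side $s_0$ of exactly one nonreduced triangle.
So $\mathcal T$ has as many nonreduced triangles as nonneutral edges.

It follows that the reduced triangles and the neutral edges form a subforest of
$\mathcal T$ with Euler characteristic one, that is, a tree. A side of a
reduced triangle with $t_i\leq0$ is neutral, and the triangle behind it lies in
$\mathcal T$ by lemma \ref{lem:theta}(iv). Hence the cores with point $p$ are
exactly the components of this forest, and there is only one.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:A}]
By propositions \ref{prop:real} and \ref{prop:unique} there are $|\Pc|$ cores,
all of sign $+1$. Proposition \ref{prop:cores} and \ref{bl:coh} give
$\sn(G)=|\Pc|=p_g$.
\end{proof}

\section{The diagonal path}\label{s:path}

In this section $(X,0)$ is normal and its link is arbitrary. As in the diagonal
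computation sequences of \cite{NS16,NS21}, we sweep out $\Pc$ by homothetic
copies of $\Gamma_+$. Their point count for polygons without interior lattice
points is replaced by a toric vanishing theorem, and no facets have to be
removed.

\begin{block}\label{bl:path}
Consider a good resolution of any normal surface singularity. A \emph{path} to
an effective cycle $l$ is a sequence $0=l_0<\dots<l_k=l$ with
$l_{i+1}=l_i+E_{v(i)}$. Its \emph{cost} is
\[
  \sum_ih^1\big(\O_{E_{v(i)}}(-l_i)\big)
  =\sum_ih^0\big(\O_{E_{v(i)}}(K+l_{i+1})\big).
\]
Let $S(l)$ be the least cost of a path to $l$. The sequences
$0\to\O_{E_{v(i)}}(-l_i)\to\O_{l_{i+1}}\to\O_{l_i}\to0$ give
$h^1(\O_l)\leq S(l)$, hence $p_g\leq\sup_lS(l)$. Replacing each $l_i$ by
$\min\{l_i,l'\}$ does not raise the cost, so $S$ is nondecreasing.

If all $E_v$ are rational, the cost equals
$\sum_i\max\{0,(l_i,E_{v(i)})-1\}$ and depends only on the graph. We then put
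$\Path(G)=\sup_lS(l)$. If $Z_K\geq0$, the supremum is attained at
$\lfloor Z_K\rfloor$. Indeed, for $l>\lfloor Z_K\rfloor$ the positive part of
$l-Z_K$ contains a curve $E_v$ with $(K+l,E_v)<0$, and the step from $l-E_v$ to
$l$ is free. So $\Path(G)$ is the minimal path lattice cohomology of
\cite{NS16}. For a path to $\lfloor Z_K\rfloor$, the cycles $Z_K-l_i$, read
backwards, form a computation sequence in the sense of \cite[\S10]{NS21}.
\end{block}

\begin{definition}
We call $f$ \emph{weakly pointed} if there is an $o\in M_\Q$ such that
$\ell_\eps(o)<m_\eps+1$ for all ends, and such that every lattice point in the
interior of $\conv(\{o\}\cup\Gamma_+)$ is admissible at all ends.
\end{definition}

\begin{lemma}\label{lem:weak}
If $(X,0)$ is Gorenstein, $\Q$-Gorenstein pointed, or $\Q$-Cartier in $Y$, then
$f$ is weakly pointed.
\end{lemma}

\begin{proof}
To be $\Q$-Gorenstein pointed means that some $p\in M_\Q$ has
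$\ell_\eps(p)=m_\eps+1$ for all ends. Gorenstein germs have this property
\cite[Theorem 9.6]{NS21}. Subtracting from $p$ a small interior vector of
$\Sigma^\vee$ gives a point $o$ with $m_\eps<\ell_\eps(o)<m_\eps+1$, which
satisfies both conditions.

If $X$ is $\Q$-Cartier, there is an $o\in M_\Q$ with $\ell(o)=m(\ell)$ at all
vertices $\ell$ of $\Pi$ \cite[Proposition 3.10]{NS21}. Then
$\Gamma_+\subset o+\Sigma^\vee$, so $\ell_\eps(o)\leq m_\eps$. Let $p\in M$ be
interior to $o+\Sigma^\vee$, so that $V_p$ contains no vertex of $\Pi$. Suppose
that $V_p$ meets a side of $\Pi$. Choose $q\in M$ vanishing on this side and
positive on the rest of $\Pi$. For large $a\in\Z$, the set $V_{p-aq}$ meets the
side, misses its two endpoints, and contains the other vertices of $\Pi$. It
therefore disconnects $\Pi$, contrary to normality.
\end{proof}

\begin{thm}\label{thm:path}
If $(X,0)$ is normal and $f$ is weakly pointed, then $p_g=\sup_lS(l)$.
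\end{thm}

The proof needs a general fact about resolutions.

\begin{lemma}\label{lem:Delta}
Let $\Delta=\sum_{v\in\V^*}\Delta_vE_v$ be a $\Q$-divisor with
$\Delta_\eps\geq0$ at the ends and $(K+\Delta,E_v)=0$ for all $v\in\V$.
\begin{enumerate}[(i)]
\item If $\Delta_v\geq1$ and $u\sim v$, then $\Delta_u\geq0$.
\item If $l\in L$ is effective and $l_v>\Delta_v$ for some $v$ in its support,
then such a $v$ can be chosen with $(K+l,E_v)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We keep the notation $\Delta$ for its images on lower resolutions.

(i) On the minimal resolution $K$ is nef. So the exceptional part of $\Delta$
is antinef there, and $\Delta\geq0$. We reach $\X$ by blowing up points $z$,
and each new curve has coefficient $\mult_z\Delta-1$. We claim that at each
stage the positive part $\Delta^+$ has multiplicity $<1$ at all points of the
curves with negative coefficient. If $\mult_z\Delta^+<1$, the new coefficient is
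negative and the multiplicities of $\Delta^+$ do not grow. Otherwise no curve
with negative coefficient passes through $z$, and the new coefficient is
$\geq0$. This proves the claim, and (i) follows.

(ii) Successively contract exceptional $(-1)$-curves disjoint from the support
of $l$, as long as possible. This is an isomorphism near the support. On the
resulting surface, $K+l$ has nonnegative degree on every exceptional curve
outside the support. The positive part $Z$ of $l-\Delta$ is nonzero and
exceptional, and $(K+l,Z)=(l-\Delta,Z)\leq Z^2<0$. So $(K+l,E_v)<0$ for some
component $E_v$ of $Z$, and this component lies in the support of $l$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:path}]
Let $r\in M_\Q$ be interior to $\Sigma^\vee$. For $0\leq\tau\leq1$ and
$v\in\V^*$ put
\[
  \Gamma_\tau=r+\tau o+(1-\tau)\Gamma_+,\qquad
  y_v(\tau)=\tau\big(m_v-\ell_v(o)\big)-\ell_v(r).
\]
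Then $m_v-y_v(\tau)$ is the minimum of $\ell_v$ on $\Gamma_\tau$. Take $r$ so
small that $-1<y_v(0)<0$ for all $v$, and $y_\eps(1)>-1$ for all ends. Take it
also generic, so that no $y_v(1)$ is an integer, and $y_u(\tau),y_v(\tau)$ are
never both integers unless $\ell_u=\ell_v$. By \eqref{eq:K}, lemma
\ref{lem:Delta} applies with $\Delta_v=1+y_v(1)$.

The cycles
\[
  l(\tau)=\sum_{v\in\V}\max\{0,\lceil y_v(\tau)\rceil\}\,E_v
\]
form a path from $0$ to $l(1)$. The curve $E_v$ is added just after each time
$\tau\in(0,1)$ with $y_v(\tau)\in\Z_{\geq0}$. Curves added at the same time are
disjoint, and their order does not matter.

Consider such a step, and write $y=\sum_{u\in\V^*}y_u(\tau)E_u$. We have
$y_v(1)>0$. For all $u\sim v$, lemma \ref{lem:Delta}(i) gives $y_u(1)\geq-1$,
hence $y_u(\tau)>-1$. So near $E_v$ the divisor $\lceil y\rceil-l(\tau)$ is
effective and supported on the ends. The step therefore costs at most
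\begin{equation}\label{eq:step}
  h^0\big(E_v,K_{E_v}+\lceil y\rceil\big).
\end{equation}
If $v$ is not a node, then $E_v$ is rational, it has two neighbours, and
$(y,E_v)=0$. Thus $(\lceil y\rceil,E_v)<2$ and \eqref{eq:step} vanishes.

Let $v$ be a node, and let $D\subset\Yt$ be the compact toric surface with
$D\cap\X=E_v$. Define $y_\rho(\tau)$ for every ray $\rho$ of the fan of $\Yt$ by
the same formula as above, and put
$B=\sum_\rho\lceil y_\rho(\tau)\rceil D_\rho$. There is an exact sequence
\[
  0\to\O_D(K_D+B)\to\O_D(K_D+B+\X)\to\O_{E_v}(K_{E_v}+\lceil y\rceil)\to0 .
\]
Since $y_v(\tau)$ is an integer, the divisor of a monomial removes the
component $D$ from $\sum y_\rho(\tau)D_\rho$. Also $\X\sim-\sum m_\rho D_\rho$.
Hence $-B|_D$ is linearly equivalent to the round-down of an invariant
$\Q$-divisor numerically equivalent to $\tau E_v$, which is nef. Demazure
vanishing for nef $\Q$-divisors \cite[Theorem 9.3.5]{CLS} gives
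$H^1(\O_D(-B))=0$, and so $H^1(\O_D(K_D+B))=0$ by Serre duality.

It follows that \eqref{eq:step} is at most $h^0(\O_D(K_D+B+\X))$. This is the
number of $p\in M$ with $\ell_v(p)=m_v-y_v(\tau)$ and
$\ell_\rho(p)>m_\rho-y_\rho(\tau)$ for all adjacent rays $\rho$. These are the
lattice points in the relative interior of the facet $r+\tau o+(1-\tau)F_v$ of
$\Gamma_\tau$. Such a point sees $v$ and is interior to
$\conv(\{o\}\cup\Gamma_+)$, so it lies in $\Pc$. It determines $\tau$ as the
first time at which it belongs to $\Gamma_\tau$, and then it determines $v$. No
point is counted twice, and we conclude that $S(l(1))\leq|\Pc|=p_g$.

Finally, let $l>l(1)$. The inequality $l_v>l(1)_v$ holds exactly when $l_v>0$
and $l_v>\Delta_v$. By lemma \ref{lem:Delta}(ii), there is such a $v$ for which
the step from $l-E_v$ to $l$ is free. By induction, $S(l)\leq p_g$ for all
$l\geq l(1)$. The theorem now follows from \ref{bl:path}.
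\end{proof}

\begin{proof}[Proof of theorem \ref{thm:B}]
Lemma \ref{lem:weak} and theorem \ref{thm:path} give $p_g=\Path(G)$. The
oriented link determines the resolution graph up to blowing up and down
\cite{Neu}. So any normal surface singularity with the same link has a good
resolution with graph $G$, and its geometric genus is at most $\Path(G)$.
\end{proof}

\section{Examples}\label{s:ex}

\begin{block}\label{bl:quad}
The two examples below prove theorem \ref{thm:C}. In both, $M=N=\Z^3$,
\[
  f=x^A+x^B+x^C+x^D,\qquad
  \Sigma=\R_{\geq0}\langle\ell_1,\ell_2,\ell_3,\ell_4\rangle,
\]
and the following properties can be read from the data.
\begin{enumerate}[(a)]
\item $\ell_1+\ell_3$ and $\ell_2+\ell_4$ are positive multiples of
$\ell_0=(1,0,0)$, and each of $\ell_1,\dots,\ell_4$ is positive on $B+D-A-C$.
\item Among the four points, $\ell_1,\dots,\ell_4$ are minimal at $\{A,B\}$,
$\{B,C\}$, $\{C,D\}$, $\{D,A\}$, respectively.
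\item Two forms $\ell_n,\ell_{n'}\in\Sigma^\circ$ are minimal at $\{A,B,C\}$ and
$\{A,C,D\}$, with $m_n=m_{n'}=0$.
\end{enumerate}
Thus $\Pi$ is a quadrilateral, no proper face of $\Gamma_+$ contains both $B$
and $D$, and $\Gamma$ consists of the triangles $ABC$ and $ACD$. The function
$f$ is nondegenerate, since the exponents on each compact face are affinely
independent.

For $p\in M$ write $u_i=\ell_i(p)-m_i$ and $h=\ell_0(p)$. The function $m$ is
linear on each side of $\Pi$. So each component of $\Pi\setminus V_p$ contains
a vertex of $\Pi$, and adjacent vertices outside $V_p$ lie in the same
component. By \ref{bl:coh}, the germ $(X,0)$ is normal provided that
\begin{equation}\label{eq:normal}
  \text{no $p\in M$ makes one of $u_1+u_3$, $u_2+u_4$ at least $2$ and the
  other at most $0$.}
\end{equation}
We give the minimal good resolution graphs. They are obtained from
\ref{bl:res} by subdividing minimally the two-dimensional cones dual to the
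five edges.
\end{block}

\begin{example}
{\bf Failure of the path formula.} Take
\begin{gather*}
  A=(0,0,0),\quad B=(1,-7,-4),\quad C=(0,0,1),\quad D=(1,6,5),\\
  \ell_1=(-1,-15,26),\quad\ell_2=(5,5,-6),\quad
  \ell_3=(14,15,-26),\quad\ell_4=(0,-5,6).
\end{gather*}
Then $(m_1,\dots,m_4)=(0,-6,-26,0)$, $\ell_n=(7,1,0)$ and $\ell_{n'}=(6,-1,0)$.
We have
\begin{gather*}
  u_1+u_3=13h+26,\qquad u_2+u_4=5h+6,\\
  20\ell_n=3\ell_1+13\ell_2+78\ell_0,\qquad
  20\ell_{n'}=3\ell_3+13\ell_4+78\ell_0.
\end{gather*}
Condition \eqref{eq:normal} holds, so $(X,0)$ is normal. The neighbours of $n$
have vectors $\ell_0$, $(4,0,1)$, $(2,1,-1)$, and those of $n'$ have vectors
$\ell_0$, $(4,0,-1)$, $(1,-1,1)$. The graph is the following tree of rational
curves, whose central curve $E_0$ belongs to $\ell_0$.
\[
\xymatrix@C=10pt@R=10pt{
 {-4}\ar@{-}[r]&{-4}\ar@{-}[r]&{-2}\ar@{-}[r]&{-1}\ar@{-}[r]\ar@{-}[d]&
 {-13}\ar@{-}[r]&{-1}\ar@{-}[r]\ar@{-}[d]&{-2}\ar@{-}[r]&{-4}\ar@{-}[r]&{-4}\\
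 &&&{-6}&&{-6}&&&}
\]
A point admissible at all ends has $h\geq0$, and by the displayed relations it
sees a node only if $h=0$. This leaves
\[
  \Pc=\{(0,1,1),\ (0,2,2),\ (0,-1,0),\ (0,-2,-1)\},\qquad p_g=4.
\]

Consider the cycles with coefficients
\[
  Z=\begin{matrix}0&1&2&3&1&3&2&1&0\\&&&1&&1\end{matrix}\ ,\qquad
  l^*=\begin{matrix}1&2&5&8&2&8&5&2&1\\&&&2&&2\end{matrix}\ .
\]
We have $\chi(\O_Z)=-3$, so $h^1(\O_Z)=4$. Moreover $Z\leq l^*-E$, and $K+l^*$
has degree $1$ on $E_0$ and degree $0$ on the other curves. Take a path to a
cycle $l\geq l^*$, and let $l_{i+1}=l_i+E_v$ be its first member with
$l_{i+1}\geq l^*$. Then $l_i\geq Z$, so the steps up to $l_i$ cost at least $4$.
The cycles $l_{i+1}$ and $l^*$ have the same coefficient at $v$. Hence
$(K+l_{i+1},E_v)\geq(K+l^*,E_v)\geq0$, and the next step costs at least $1$.
Thus $\Path(G)\geq5$.

It remains to show that $(X,0)$ is $\Q$-Gorenstein. The function $g=-x^{C-A}$
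equals $1$ on $E_0$, and has order zero along $E_n$ and $E_{n'}$. Let $W$ be the
part of its divisor on the two legs at $n$, including their ends $E_1,E_2$. The
cycle $Z'=\max\{Z,E\}$ is reduced along $E_0$. So the sections $g^{-1}$ on the
left half of $Z'$ and $1$ on the right half glue to a trivialization of
$\O_{Z'}(W)$. As $h^1(\O_{Z'})=p_g$, the exponential sequence shows that
$\Pic(\X)\to\Pic(Z')$ is injective. Therefore $W$ is principal.

This gives the relation $26E_1-6E_2=0$ in the local class group of $X$. The
monomials give relations $\sum_{i=1}^4a_iE_i=0$ which span, over $\Q$, the
hyperplane $5(a_1+a_3)=13(a_2+a_4)$. The new relation lies outside this
hyperplane, so all four ends have finite order in the class group. By
\eqref{eq:K}, so does $K_X$.
\end{example}

\begin{example}
{\bf A graph with cycles.} Let $(a,b)$ be $(3,3)$ or $(2,4)$, and take
\begin{gather*}
  A=(0,0,0),\quad B=(1,-5-b,0),\quad C=(0,0,5),\quad D=(1,5+a,5+a),\\
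  \ell_1=(0,0,1),\quad\ell_2=(b,1,-1),\quad\ell_3=(a,0,-1),\quad
  \ell_4=(0,-1,1).
\end{gather*}
Then $(m_1,\dots,m_4)=(0,-5,-5,0)$, and
\begin{gather*}
  u_1+u_3=ah+5,\qquad u_2+u_4=bh+5,\\
  \ell_n=\ell_1+\ell_2+5\ell_0,\qquad\ell_{n'}=\ell_3+\ell_4+5\ell_0,\qquad
  \ell_n+\ell_{n'}=16\ell_0 .
\end{gather*}
Both germs are normal by \eqref{eq:normal}. The two triangles have height one
over the edge $[A,C]$ of length five, and the cones dual to the four outer
edges are regular. So in both cases the graph consists of two rational
$(-1)$-curves and five rational $(-16)$-curves, each of the latter meeting both
of the former.

A point admissible at all ends sees a node if and only if $h\leq0$. Since
$(h,u_1,u_4)$ are integral coordinates on $M$, we obtain
\[
  p_g=\sum_{h\leq0}\max\{ah+4,0\}\,\max\{bh+4,0\}=
  \begin{cases}17&\text{if }(a,b)=(3,3),\\16&\text{if }(a,b)=(2,4).\end{cases}
\]
The first germ is Gorenstein pointed, at $(-1,0,1)$. By theorem \ref{thm:B},
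$17$ is the largest geometric genus on this link.
\end{example}

\end{document}
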